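\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Volumes of transversely projective foliations]{The Descending Chain Condition for Volumes of Transversely Projective Foliations on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

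\begin{document}

\begin{abstract}
Hacon and Langer asked whether the volumes of foliated surfaces of general type form a well-ordered set. We prove this for all transversely projective foliations without a rational first integral, and for all foliations carrying a rank two local system with infinite monodromy on the Zariski closure of a very general leaf. No bound is assumed on the index, on the surface, or on the field of definition of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\cF)$ be a projective foliated surface over $\bC$ with reduced singularities. Assume that $K_{\cF}$ is big, with Zariski decomposition $K_{\cF}=P+N$. The \emph{volume} $\Vol(K_{\cF})=P^2$ is a birational invariant. Hacon and Langer asked whether the set of all such volumes satisfies the descending chain condition (DCC), and in particular whether it has a positive minimum (cf.~\cite[Question~4]{HL21}, \cite[\S3]{Cas21}).

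For varieties of general type, statements of this kind rest on effective birationality. Lu, Wu and Xu \cite{LWX} gave an explicit $m$ for which $|mK_{\cF}|$ is birational. It depends on $P^2$, on $K_X\cdot P$ and on the index of $P$, and no universal $m$ exists \cite{Lu}. The known results on volumes therefore either change the divisor or make an additional assumption:
\begin{itemize}
\item[(i)] adjoint divisors $K_{\cF}+\epsilon K_X$ have volumes bounded below in terms of $\epsilon$ (cf.~\cite{SS23,CZ26});
\item[(ii)] for fibrations of a fixed genus, the set of volumes is discrete (cf.~\cite{PS19,HJLL});
\item[(iii)] $\Vol(K_{\cF})\ge\frac16$ if $H^0(X,K_{\cF})\ne0$ (cf.~\cite{GHL26,LT24}).
\end{itemize}

Recall that $\cF$ is \emph{transversely projective} if it is defined by a rational $1$-form $\omega$ for which there are rational $1$-forms $\alpha,\beta$ making the connection
${\rm d}+\left(\begin{smallmatrix}\alpha&\beta\\ \omega&-\alpha\end{smallmatrix}\right)$ flat.
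These are exactly the foliations whose Galois groupoid is not maximal \cite{Cas06}. They include the foliations with a Liouvillian first integral, and all pull-backs of Riccati and Hilbert modular foliations. We call $\cF$ \emph{integrable} if it has a non-constant rational first integral.
\medskip

Our main results are the following.

\begin{theorem}\label{thm:main1}
The volumes of non-integrable transversely projective foliated surfaces of general type satisfy the DCC. In particular, they have a positive minimum. Moreover, all their accumulation points are rational.
\end{theorem}

\begin{theorem}\label{thm:main2}
The same conclusions hold for the class of reduced foliated surfaces $(X,\cF)$ of general type admitting an $\cF$-invariant curve $E$, possibly empty or reducible, and a representation
\[
\rho:\pi_1(X\setminus E)\to{\rm SL}_2(\bC)
\]
such that:
\begin{itemize}
\item[(1)] if $\cF$ is non-integrable, then $\rho$ has infinite image;
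\item[(2)] if $\cF$ is integrable, then $\rho$ has infinite image on a general leaf.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] In Theorem~\ref{thm:main2}, the representation need not come from a transverse structure of $\cF$. For example, the theorem covers every non-integrable foliation of general type on an irregular surface. For these, the lower bound $\frac16$ is due to \cite{GHL26}.
\item[(2)] We do not settle the question of Hacon and Langer in full. Outside the class of Theorem~\ref{thm:main2}, it remains open for fibrations of unbounded genus and for foliations with maximal Galois groupoid. Our proof does not compute the minimal volume.
\end{itemize}
\end{remark}

The proofs use no boundedness of foliated surfaces. Modulo $\bZ$, the volume is a sum of fractions attached to the maximal $\cF$-chains. In Section~\ref{sec:criterion} we give a criterion under which this sum can approach its limit only from below.

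By the structure theorems of Corlette--Simpson \cite{CS08} and Loray--Pereira--Touzet \cite{LPT16}, the main case is that of a map to an arithmetic quotient of a polydisc. There we have no pluricanonical form to start from, and the number field and the torsion of the lattice are arbitrary. Instead, we average over the Galois conjugates of the monodromy. This requires the following estimate.

\begin{theorem}[= Theorem~\ref{thm:degree}]
There is an absolute constant $\theta>0$ with the following property. Let $S=\bH^r/\Gamma$, $r\ge2$, be a polydisc quotient over a totally real field of degree $d$. For every algebraic curve in $S$, the sum of the degrees of any $r-1$ of the $r$ tautological line bundles is at least $\theta d$.
\end{theorem}

\section{Preliminaries}
\subsection{Nef models}
We refer to \cite{Bru15,McQ08} for the birational theory of foliations. All foliated surfaces below are of general type. We may take $(X,\cF)$ reduced and relatively minimal, since the curves contracted to achieve this are invariant.

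The support of $N$ is then the disjoint union of the maximal $\cF$-chains (cf.~\cite[Ch.~8]{Bru15}, \cite{LWX}). Contracting them gives the \emph{nef model} $\sigma:(X,\cF)\to(Y,\cG)$. Put $K:=K_{\cG}$. Then $\sigma^*K=P$, so $K$ is nef and $K^2=\Vol(K_{\cF})$. Near a singular point $p$, the surface $Y$ is the quotient of $(\bC^2,0)$ by the action
\begin{equation}\label{eq:chart}
(x,y)\mapsto(\zeta^{\lambda}x,\zeta y),\qquad \zeta^n=1,\quad\gcd(\lambda,n)=1,
\end{equation}
and $\cG$ is induced by $\partial/\partial x$. We write $n_p,\lambda_p$ when necessary.

\begin{definition}
A class of foliated surfaces is \emph{tame} if every sequence in it with bounded volumes has a subsequence whose volumes are $q-\epsilon_i$, where $q\in\bQ$, $\epsilon_i\ge0$ and $\epsilon_i\to0$.
\end{definition}
A finite union of tame classes is tame. The volumes of a tame class satisfy the DCC and have only rational accumulation points. So it suffices to prove that the classes in Theorems~\ref{thm:main1} and~\ref{thm:main2} are tame.

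\subsection{Divisors at a singular point}
In the chart \eqref{eq:chart}, a Weil divisor $D$ has an equation on which $\zeta$ acts by $\zeta^w$. We call $w_p(D):=w\in\bZ/n$ its \emph{weight}. Note that $w_p(K)=-\lambda$.

An effective $\bQ$-divisor $D$ is \emph{admissible} if its non-invariant components have integer coefficients. In the chart it has a Puiseux factorization
\[
y^{\ell}\prod_{\xi}\bigl(x-\xi(y)\bigr)^{k_\xi},\qquad \ell\in\bQ_{\ge0},\quad k_\xi\in\bZ_{>0},
\]
where the \emph{roots} $\xi$ are distinct and have positive order in $y$, with $\ord 0=\infty$. Set
\begin{equation}\label{eq:cp}
\tau_p(D):=\frac1n\sum_{\xi}\sum_{\xi'\ne\xi}k_\xi\ord(\xi-\xi'),\qquad c_p(D):=\ell+\tau_p(D).
\end{equation}

A root is \emph{straight} if it is a power series with $\xi(\zeta y)=\zeta^\lambda\xi(y)$. In that case we may replace $x$ by $x-\xi(y)$. The chart is \emph{adapted} to $D$ if $0$ is a root or $D$ has no straight root. Adapted charts always exist.

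\begin{lemma}\label{lem:newton}
Let $D$ be admissible.
\begin{itemize}
\item[(1)] In an adapted chart, $\sum_{\xi\ne0}k_\xi\ord\xi\le n\,\tau_p(D)$.
\item[(2)] Suppose $D$ is integral near $p$. If $R=\{\xi\mid\ord\xi>s\}$ for some real $s$, then
\[
w_p(D)\equiv\lambda\sum_{\xi\in R}k_\xi+\Bigl(\ell+\sum_{\xi\notin R}k_\xi\ord\xi\Bigr)\pmod n,
\]
and the term in parentheses is an integer.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Puiseux conjugation and the group action permute the roots and preserve their orders. So if only one root has maximal order, it is straight. Hence in an adapted chart, for each $\xi\ne0$ there is $\xi'\ne\xi$ with $\ord\xi'\ge\ord\xi$. Then $\ord(\xi-\xi')\ge\ord\xi$.

\noindent(2) The right-hand side is the weight of the monomial at a vertex of the Newton polygon of $D$.
\end{proof}

\subsection{Index formulas}
\begin{lemma}\label{lem:index}
\begin{itemize}
\item[(1)] For a Weil divisor $D$, we have $K\cdot D\equiv-\sum_pw_p(D)/n_p\pmod{\bZ}$.
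\item[(2)] Let $H\ne0$ be a reduced curve without invariant components. Then $K\cdot H>0$ and
\[
K\cdot H+H^2\ge\sum_{p\in{\rm Sing}\,Y}\tau_p(H).
\]
\item[(3)] Let $E$ be an irreducible invariant curve through a point with $n_p\ge7$. Then $E$ contains at most $170\,K\cdot E$ singular points of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Modulo $\bZ$, local intersection numbers depend only on local divisor classes. At $p$ we have $K\sim-(x=0)$ and $D\sim w_p(D)\,(y=0)$, and the two axes have intersection number $1/n$.

\noindent(2) By the tangency formula \cite[Ch.~2]{Bru15}, $K\cdot H+H^2$ is a sum of non-negative local terms. If $H=(h=0)$ in the chart, the term at $p$ is $\frac1n\dim\mathcal O/(h,h_x)=\tau_p(H)$. If $K\cdot H=0$, then $H^2\ge0$, contrary to the Hodge index theorem.

\noindent(3) We follow \cite[Lemma~5.2]{PS19} and \cite[\S3]{GHL26}. The index formula for invariant curves reads
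\[
K\cdot E=-2+z+\sum_{p\in E\cap{\rm Sing}\,Y}\Bigl(1-\frac1{n_p}\Bigr),\qquad z\in\bZ_{\ge0}.
\]
Such an expression vanishes only if all $n_p\le6$, and its least positive value is $\frac1{42}$. Since $K$ is nef, $K\cdot E\ge\frac1{42}$. The number of terms in the sum is at most $2K\cdot E+4\le170\,K\cdot E$.
\end{proof}

\subsection{Polydisc quotients and structure theorems}
Let $\Bbbk$ be a totally real field of degree $d$, and let $\mathcal A$ be a quaternion algebra over $\Bbbk$ split at exactly $r\ge1$ real places. Let $\Gamma\subset\mathcal A^*/\Bbbk^*$ be a congruence lattice of ${\rm PSL}_2(\bR)^r$. We call the orbifold $S=\bH^r/\Gamma$ a \emph{polydisc quotient over $\Bbbk$}. The group $\Gamma$ injects into each factor, so a non-trivial element has at most one fixed point.

An \emph{orbifold map} $f:U\to S$ is a holomorphic map $(f_1,\dots,f_r)$ from the universal cover of $U$ to $\bH^r$, equivariant under a \emph{monodromy} homomorphism $\pi_1(U)\to\Gamma$. If $U$ is quasi-projective, then $f$ is algebraic \cite{Bor72}.

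\begin{theorem}[Corlette--Simpson, Loray--Pereira--Touzet]\label{thm:structure}
\leavevmode
\begin{itemize}
\item[(1)] Let $U$ be a quasi-projective manifold, and let $\rho:\pi_1(U)\to{\rm SL}_2(\bC)$ have image which is not virtually abelian. Then $\rho$ projectively factors through an orbifold curve, or it is Zariski dense and is projectively the pull-back of a tautological representation by an orbifold map to a polydisc quotient.
\item[(2)] A transversely projective foliation satisfies one of the following:
\begin{itemize}
\item[(a)] on a generically finite Galois cover, it is defined by a closed rational $1$-form;
\item[(b)] it is the pull-back of a Riccati foliation on a ruled surface by a dominant rational map;
\item[(c)] it is the pull-back, by a rational map, of the horizontal foliation of a tautological flat $\bP^1$-bundle over a polydisc quotient.
\end{itemize}
\end{itemize}
{\rm(See \cite{CS08} and \cite[Corollary~B and Theorem~D]{LPT16}.)}
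\end{theorem}

\subsection{A zero-sum lemma}
The next lemma will cancel the torsion of $\Gamma$ with a bounded number of factors. Here $\varphi$ is Euler's function.

\begin{lemma}\label{lem:zerosum}
Let $\Lambda\ge1$, and let $(u_j)_{j\in J}$ be a non-empty finite family of units of $\bZ/e$ in which each value occurs at most $\Lambda|J|/\varphi(e)$ times. Then there are an integer $m$ with $6\le m\le600\Lambda^4$ and a probability measure on
\[
\{(j_1,\dots,j_m)\in J^m\mid u_{j_1}+\dots+u_{j_m}=0\}
\]
such that, for $a\ne b$, the pair $(j_a,j_b)$ takes each value with probability at most $6\Lambda^4/|J|^2$.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $u_j$ for $j$ uniform in $J$, and let $z_s$ ($s\in\bZ/e$) be its Fourier coefficients. We have $\mu\le\Lambda\nu$, where $\nu$ is uniform on the units. The Fourier coefficients of $\nu$ are normalized Ramanujan sums, so
\[
\sum_s|z_s|^4=e\|\mu*\mu\|_2^2\le\Lambda^4e\|\nu*\nu\|_2^2=\Lambda^4\prod_{q\mid e,\ q\text{ prime}}\bigl(1+(q-1)^{-3}\bigr)\le3\Lambda^4.
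\]
Put $T=\lceil96\Lambda^4\rceil$ and $\Phi(z)=\sum_{t=1}^T\bigl(1-\frac t{T+1}\bigr)z^{6t}$. Positivity of the Fej\'er kernel gives ${\rm Re}\,\Phi\ge-\frac12$ on the closed unit disc. Also $|\Phi(z)|\le|z|^4$ for $|z|\le\frac12$. Hence ${\rm Re}\,\Phi(z)\ge-8|z|^4$ on the disc. Since $\Phi(z_0)=T/2$, we get
\[
\sum_s\Phi(z_s)\ge T/2-24\Lambda^4\ge T/4.
\]
The coefficients of $\Phi$ add up to $T/2$. So for some $m=6t$ we have $e\,\mu^{*m}(0)=\sum_sz_s^m\ge\frac12$. On the other hand, $e\,\mu^{*(m-2)}\le3\Lambda^4$ everywhere. The uniform measure on the zero-sum tuples therefore has the required property.
\end{proof}

\section{A criterion for the descending chain condition}\label{sec:criterion}
For an admissible divisor $D$ and a Zariski closed subset $Z\subset Y$, define
\begin{equation}
c_Z(D):=\sum_{p\in Z,\ n_p\ge7}c_p(D)+\sum_{C\subset Z}k_C\,K\cdot C.
\end{equation}
Here $C$ runs over the non-invariant irreducible curves in $Z$, and $k_C$ is the coefficient of $C$ in $D$.

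\begin{theorem}\label{thm:criterion}
Fix a positive integer $B$. Consider the nef models $Y$ with $K^2\le B$ admitting finitely many pairwise disjoint Zariski closed subsets $Z$ which cover ${\rm Sing}\,Y$, together with integers $1\le m_Z\le B$ and admissible divisors $D_Z$, such that:
\begin{itemize}
\item[(i)] $K\cdot D_Z\le BK^2$, and near each singular point of $Y$ in $Z$, the divisor $D_Z$ is the divisor of a local section of $m_ZK$;
\item[(ii)] $\sum_Zc_Z(D_Z)\le B$;
\item[(iii)] among the non-invariant irreducible curves $C$ contained in no $Z$, at most $B$ satisfy $K\cdot C<1/B$.
\end{itemize}
This class is tame.
\end{theorem}

Conditions (ii) and (iii) will be checked with the following lemma. Its use of the tangency formula extends that of \cite[\S4]{GHL26}, where $m=1$ and $L=0$.

\begin{lemma}\label{lem:cost}
Let $D\equiv mK-L$ be admissible, with $m\ge1$ and $L$ nef. Then $K\cdot D\le mK^2$ and
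\[
c_Y(D)\le m(m+172)K^2.
\]
Moreover, $(m+k_C)\,K\cdot C\ge L\cdot C$ for every non-invariant irreducible curve $C$.
\end{lemma}
\begin{proof}
The first inequality is clear. For $C$ non-invariant, we have
\[
(m+k_C)\,K\cdot C-L\cdot C=k_C(K\cdot C+C^2)+(D-k_CC)\cdot C.
\]
The right-hand side is non-negative. By Lemma~\ref{lem:index}(2), it is at least the sum of those terms of $\sum_p\tau_p(D)$ in which $\xi$ is a root of $C$. Summing over the components of $D$ gives $\sum_p\tau_p(D)\le(m+1)K\cdot D$. By Lemma~\ref{lem:index}(3), the exponents $\ell$ at the points with $n_p\ge7$ add up to at most $170\,K\cdot D$. Finally, $\sum k_CK\cdot C\le K\cdot D$.
\end{proof}

\begin{corollary}\label{cor:Pm}
For fixed $m\ge1$, the class of foliated surfaces with $H^0(X,mK_{\cF})\ne0$ is tame.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:criterion} and Lemma~\ref{lem:cost} with $Z=Y$ and $D_Z\in|mK|$.
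\end{proof}

\subsection{Local analysis}
Let $D$ be the divisor of a local section of $mK$ at a singular point $p$, so that $w_p(D)=-m\lambda$. We call $D$ \emph{pure} at $p$ if $\ell=0$ and $D$ has exactly one root. This root is straight, and its multiplicity $k$ satisfies
\begin{equation}\label{eq:pure}
n\mid k+m.
\end{equation}

\begin{lemma}\label{lem:gap}
If $n\ge2m$ and $D$ is not pure at $p$, then $c_p(D)\ge\frac14$.
\end{lemma}
\begin{proof}
Since $\ell$ is an integer, we may assume $\ell=0$. Lemma~\ref{lem:newton}(2) gives $n\mid m+\sum k_\xi$, so $\sum k_\xi\ge n/2$. There are at least two roots, and it suffices to show that $\sum_{\xi'\ne\xi}\ord(\xi-\xi')\ge\frac12$ for each $\xi$. If $\xi$ has ramification index $e\ge2$, its Puiseux conjugates contribute at least $(e-1)/e$. Otherwise, the sum is the intersection number in $\bC^2$ of the branch $x=\xi(y)$ with the other branches, which is at least $1$.
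\end{proof}

A branch of a curve in $Y$ at $p$ corresponds to an orbit of roots. These roots all have the same order.

\begin{lemma}\label{lem:limit}
Consider a sequence of singular points with $n\to\infty$, and divisors $D$ as above with $m$ fixed and $c_p(D)$ bounded. For each member let $H$ be a reduced curve without invariant components. Suppose that the roots of $D$ which are not roots of $H$ have multiplicity at most a constant $k_0$. Then there is a constant $a\ge1$ such that one of the following holds along a subsequence:
\begin{itemize}
\item[(1)] $H$ has a branch at $p$ with exactly $a$ roots;
\item[(2)] $a\lambda\equiv-b\pmod n$ for integers $b\ge0$ with $b/n\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose (1) holds along no subsequence. For a root $\xi$ of $D$, let $t_\xi$ be the number of roots of $D$ of order at least $\ord\xi$. For $t\ge2$ put $R_t=\{\xi\mid t_\xi<t\}$ and
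\[
a_t=m+\sum_{\xi\in R_t}k_\xi,\qquad b_t=\ell+\sum_{\xi\notin R_t}k_\xi\ord\xi.
\]
By Lemma~\ref{lem:newton}(2),
\begin{equation}\label{eq:vertex}
a_t\lambda+b_t\equiv0\pmod n.
\end{equation}
The $a_t$ are non-decreasing in $t$, the $b_t$ are non-increasing, and
\[
\sum_{t\ge2}(b_t-\ell)=\sum_{\xi\ne0}(t_\xi-1)k_\xi\ord\xi\le n\,\tau_p(D).
\]
The set $R_t$ has fewer than $t$ elements and is a union of branches. So for fixed $t$ it eventually contains no root of $H$, and then $a_t\le m+k_0t$.

Pass to a diagonal subsequence along which each $a_t$ is eventually constant and each $b_t/n$ has a limit $\beta_t$. Since $\ell$ and $\tau_p(D)$ are bounded, $\sum_t\beta_t<\infty$. By monotonicity, $t\beta_t\to0$. By \eqref{eq:vertex}, the number $a_{t+1}\beta_t-a_t\beta_{t+1}$ is an integer. It tends to $0$, so it vanishes for large $t$. It is also at least $\beta_t-\beta_{t+1}\ge0$. Thus $\beta_t$ is eventually constant, hence eventually zero. For such a $t$, \eqref{eq:vertex} gives (2).
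\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Take a sequence in the class. We omit the index, and ``bounded'' means bounded along the sequence.
\medskip

\noindent{\bf Step 1.} \emph{Only boundedly many points and curves need attention.}

Put $n_0=2B+7$. Let $\Sigma_Z$ be the set of points $p\in Z$ with $n_p>n_0$ at which $D_Z$ is not pure. By Lemma~\ref{lem:gap}, $|\Sigma_Z|\le4c_Z(D_Z)$. At each point of $\Sigma_Z$ choose a chart adapted to $D_Z$.

Let $C\subset Z$ be a non-invariant component of $D_Z$. After discarding at most $|\Sigma_Z|$ such curves, we may assume that $0$ is not a root of $C$ at any point of $\Sigma_Z$. At such a point, $w_p(C)$ is represented by the sum $s_p(C)$ of the orders of the roots of $C$. At every other singular point on $C$, either $n_p\le n_0$, or $n_p\mid k_C+m_Z$ by \eqref{eq:pure}. By Lemma~\ref{lem:index}(1) and (2),
\[
n_0!\,(k_C+m_Z)\Bigl(K\cdot C+\sum_{p\in\Sigma_Z}\frac{s_p(C)}{n_p}\Bigr)
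\]
is a positive integer. By Lemma~\ref{lem:newton}(1), the sum of these integers over all such $C$ is at most $n_0!\,(B+1)\,c_Z(D_Z)$.

Let $\Sigma=\bigcup_Z\Sigma_Z$. Let $\cS$ consist of the non-invariant components of $D_Z$ lying in $Z$, for all $Z$, together with the at most $B$ curves of (iii). By (ii), both $|\Sigma|$ and $|\cS|$ are bounded.
\medskip

\noindent{\bf Step 2.} \emph{The curves of vanishing degree.}

After passing to a subsequence, we can label the elements of $\Sigma$ and $\cS$ so that:
\begin{itemize}
\item for each $C\in\cS$, the ratio $K\cdot C/K^2$ tends to $0$ or is bounded away from $0$;
\item for each $p\in\Sigma$, the corresponding $m_Z$ is constant, and $n_p$ is constant or tends to infinity.
\end{itemize}
Let $H$ be the sum of the curves in $\cS$ whose ratio tends to $0$. Then $K\cdot H\to0$. By Lemma~\ref{lem:index}(2) and the Hodge index theorem,
\begin{equation}\label{eq:tangH}
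\sum_p\tau_p(H)\le K\cdot H+\frac{(K\cdot H)^2}{K^2}\longrightarrow0.
\end{equation}

Let $C\not\subset H$ be a non-invariant component of $D_Z$ meeting $Z$. If $C\in\cS$, then $K\cdot C/K^2$ is bounded away from $0$. If $C\notin\cS$, then $C$ lies in none of the disjoint closed sets, so $K\cdot C\ge1/B$. In both cases (i) bounds the coefficient of $C$ by a constant $k_0$.
\medskip

\noindent{\bf Step 3.} \emph{The fractional part of the volume.}

By Lemma~\ref{lem:index}(1),
\begin{equation}\label{eq:congruence}
K^2\equiv-K\cdot H+\sum_p\gamma_p\pmod{\bZ},\qquad\gamma_p:=\frac{\lambda_p-w_p(H)}{n_p}.
\end{equation}
At every singular point, now use a chart adapted to $H$. Let $s_p$ be the sum of the orders of the non-zero roots of $H$. Then $\sum_ps_p/n_p\to0$, by Lemma~\ref{lem:newton}(1) and \eqref{eq:tangH}.

If $H$ has a straight root at $p$, then $w_p(H)\equiv\lambda_p+s_p$, and so $\gamma_p\equiv-s_p/n_p$.

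Otherwise, including the case $p\notin H$, we have $\gamma_p\equiv(\lambda_p-s_p)/n_p$. If moreover $p\notin\Sigma$, then $n_p\le n_0$, or $D_Z$ is pure at $p$ along a curve not contained in $H$. In the latter case $n_p\le k_0+B$ by \eqref{eq:pure}. So $n_p$ is uniformly bounded at all these points, except at those of $\Sigma$ with $n_p\to\infty$.

At each of these exceptional points, apply Lemma~\ref{lem:limit}. In case (1), the $a$ roots of the branch are non-zero and have a common order $s\le s_p$. Lemma~\ref{lem:newton}(2), applied to this branch, gives $a\lambda_p\equiv as\pmod{n_p}$. Hence
\[
\gamma_p\in\frac1a\bZ-\frac{s_p-s}{n_p}.
\]
In case (2), we get
\[
\gamma_p\in\frac1a\bZ-\frac{s_p+b}{n_p},\qquad\frac b{n_p}\to0.
\]

Since $|\Sigma|$ is bounded, \eqref{eq:congruence} yields a constant $M$ with $K^2\in\frac1M\bZ-\epsilon$, where $\epsilon\ge0$ and $\epsilon\to0$. As $K^2$ is bounded, the term in $\frac1M\bZ$ is constant along a subsequence. \qed

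\section{Curves in polydisc quotients}
Give $\bH$ the metric of curvature $-1$, with area form $\omega_{\bH}$. For a smooth quasi-projective curve $C$ and an orbifold map $f:C\to S$, put $A_j=\int_Cf_j^*\omega_{\bH}$. This is finite by the Schwarz lemma, and $A_j/2\pi$ is the degree of the $j$-th tautological line bundle. In this section $c,c'$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:degree}
There is an absolute constant $\theta>0$ such that, if $r\ge2$ and $f$ is non-constant, then
\[
\frac1{2\pi}\sum_{j\ne i}A_j\ge\theta d\qquad\text{for every }i.
\]
\end{theorem}

We use the following known results.
\begin{itemize}
\item[(A)] Suppose a finite symmetric set $W\ni1$ in ${\rm SL}_3(\overline{\bQ})$ generates a group which is not virtually solvable. Then two words in $W$ of absolutely bounded length generate a non-abelian free group \cite{Bre08}. Any such pair has normalized height at least $c$ \cite{Bre11}. For a pair defined over $\Bbbk$, this height is $\frac1d\sum_v[\Bbbk_v:\bQ_v]\log^+R_v$, where $R_v$ is the joint spectral radius at the place $v$.
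\item[(B)] A closed Riemannian surface of area $A$ has an open cover of multiplicity two by sets of diameter at most $c'\sqrt A$ \cite{Gut17}.
\item[(C)] If $u\in L^2(S)$ has mean $\bar u$, and $\nabla_i$ is the gradient in the $i$-th factor, then $\|\nabla_iu\|^2\ge\frac3{16}\|u-\bar u\|^2$. This follows from \cite{GJ78} and the Jacquet--Langlands correspondence (cf.~the introduction of \cite{KS09}).
\item[(D)] ${\rm vol}(S)\ge cd$. In fact, the volume grows exponentially in $d$ (cf.~\cite[Lemma~4.3]{CF86}, \cite[\S3]{BGLS10}).
\end{itemize}

\subsection{The total degree}
The next proof combines the arithmetic Margulis lemma of \cite{FHR}, in a form uniform in $r$, with the idea of Gromov's vanishing theorem for amenable covers \cite{Gro82}.

\begin{lemma}\label{lem:total}
If $f$ is non-constant, then $A:=\sum_jA_j\ge cd$, and the monodromy of $f$ is not virtually solvable.
\end{lemma}
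\begin{proof}
We first claim that there is an absolute $\varepsilon>0$ such that, for each $z\in\bH^r$, the elements of $\Gamma$ moving $z$ by at most $\varepsilon\sqrt d$ generate a virtually solvable group.

If they do not, apply (A) to the adjoint representation. We get a free pair $g_1,g_2$ moving $z$ by at most $c'\varepsilon\sqrt d$. The group $\Gamma$ is bounded at all places except the $r$ split real ones. At the $j$-th of these, a norm adapted to $z_j$ gives $\log\|\Ad g\|=\dist(z_j,gz_j)$. Hence
\[
cd\le\sum_{j}\bigl(\dist(z_j,g_1z_j)+\dist(z_j,g_2z_j)\bigr)\le2\sqrt r\,c'\varepsilon\sqrt d\le2c'\varepsilon d.
\]
This is false for small $\varepsilon$, which proves the claim.

The pull-back of the metric of $\bH^r$ to $C$ has finite area $A$. Therefore each puncture is surrounded by arbitrarily small circles of arbitrarily small length. Let $C_0\subset C$ be a compact surface bounded by such circles. Close it up by discs of negligible diameter and area, and perturb the metric to a smooth one of area at most $2A$ which dominates the pull-back on $C_0$.

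Take a partition of unity subordinate to the cover in (B). Regular level curves in the overlaps are disjoint circles, and we may push them off the added discs. They cut $C_0$ into connected pieces, each contained in a ball of $C_0$ of radius $c'\sqrt A$. A loop in such a ball is freely homotopic to a product of loops of length at most $3c'\sqrt A$ based at the centre. So if either assertion of the lemma fails, with $c$ small enough, then every piece has virtually solvable monodromy.

Assume this, and fix $j$. For $\xi\in\partial\bH$, let $\alpha_\xi$ be the primitive of $\omega_{\bH}$ which equals ${\rm d}x/y$ in a half-plane coordinate $x+iy$ with $\xi=\infty$. It has norm $1$. The difference $\alpha_\xi-\alpha_{\xi'}$ is the differential of a function bounded by $2\pi$, namely the angle between the directions to $\xi$ and $\xi'$. The monodromy of a piece preserves a probability measure on $\partial\bH$. Averaging $\alpha_\xi$ against it gives a primitive of $f_j^*\omega_{\bH}$ on that piece, of norm at most $1$.

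On the universal cover of a cutting circle, the primitives from the two sides differ by the differential of a bounded function. So their integrals over the circle agree. By Stokes' theorem, $\int_{C_0}f_j^*\omega_{\bH}\le{\rm length}(\partial C_0)$. Exhausting $C$, we obtain $A_j=0$ for all $j$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}
As in the gonality bound for modular curves \cite{Abr96}, a small degree will produce a function violating the spectral gap. We may take $i=1$ and assume that $f$ is birational onto its image. By Lemma~\ref{lem:total} and (D), it suffices to prove
\begin{equation}\label{eq:selberg}
\sum_{j\ge2}A_j\ge c\,\min\{A_1,{\rm vol}(S)\}.
\end{equation}
We may assume $A_1>0$. Let $\widehat C\subset\bH^r$ be the preimage of the closure of $f(C)$. It is a closed $\Gamma$-invariant analytic curve, and $z_1$ is non-constant on each of its components.

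Put $s=\min\{1,{\rm vol}(S)/(2A_1)\}$. For $j\ge2$ choose a smooth radial function $\psi_j(\cdot,w)\ge0$ of $L^2$-norm $1$, supported in a disc centred at $w\in\bH$. The disc has area $s$ for $j=2$, and area $1$ for $j\ge3$. We can arrange that each $\psi_j$ has Dirichlet energy at most $c'/s$. Define $u\ge0$ by
\[
u(z)^2=\sum_{w\in\widehat C,\ w_1=z_1}\ \prod_{j\ge2}\psi_j(z_j,w_j)^2,
\]
where the points are counted with multiplicity. The sum is locally finite, and $u$ is continuous and $\Gamma$-invariant. As a function of $z_1$, it is locally Lipschitz outside a discrete set. Unfolding gives
\[
\|u\|^2=A_1,\qquad{\rm vol}\{u>0\}\le sA_1\le\tfrac12{\rm vol}(S).
\]
Thus $\|u-\bar u\|^2\ge A_1/2$.

By the Cauchy--Schwarz inequality, $|\nabla_1u|^2$ is at most the sum of $|\nabla_1\prod_j\psi_j(z_j,w_j(z_1))|^2$ over the local sheets $w(z_1)$ of $\widehat C$. Integrate first over $z_2,\dots,z_r$. The mixed terms vanish, because the norm of $\psi_j(\cdot,w)$ does not depend on $w$. Unfolding again, we obtain
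\[
\|\nabla_1u\|^2\le\frac{c'}s\sum_{j\ge2}A_j.
\]
Now (C) gives $\sum_{j\ge2}A_j\ge csA_1$, which proves \eqref{eq:selberg}. \qed

\section{Foliations with rank two monodromy}
Throughout this section, $E$ is an $\cF$-invariant curve containing the $\cF$-chains, and $U=X\setminus E$. Since $\cF$ is reduced, $E$ has normal crossings. Since $E$ is invariant, restriction to $T_{\cF}$ defines a map $\Omega^1_X(\log E)\to K_{\cF}$.

\subsection{Maps to polydisc quotients}
\begin{proposition}\label{prop:polydisc}
Consider the foliated surfaces admitting an orbifold map $f:U\to S$ to a polydisc quotient, with two-dimensional image, such that at most one component $f_j$ is constant along the leaves. This class is tame.
\end{proposition}
\begin{proof}
Assume $K^2\le V$. We check the conditions of Theorem~\ref{thm:criterion}, with $B$ depending only on $V$. Let $J$ be the set of $j$ such that $f_j$ is not constant along the leaves.
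\medskip

\noindent{\bf Step 1.} \emph{The divisors $L_j$ and $D_j$.}

By Borel's extension theorem \cite{Bor72}, the local monodromies along $E$ are quasi-unipotent, and $f$ extends to a morphism $\bar f:X\to\bar S$ to the Baily--Borel compactification. The boundary of $\bar S$ is a finite set of cusps. On a local finite cover branched along $E$, each $f_j$ is holomorphic near a point over $S$. Near a point over a cusp, placed at infinity, it has the form $a\log x+b\log y+(\text{holomorphic})$.

Let $L_j$ be the $\bQ$-line bundle on $X$ obtained by pulling back the canonical extension of the $j$-th cotangent line bundle of $S$. It is generated by ${\rm d}z_j$ in these coordinates, and its intersection numbers are computed by the form $\frac1{2\pi}f_j^*\omega_{\bH}$ (cf.~\cite{Mum77}). Thus $L_j\cdot C=0$ if $\bar f$ contracts $C$, and $L_j\cdot C=A_j/2\pi$ otherwise. In particular $L_j$ is nef, and $L_j^2=0$.

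For $j\in J$, the differential ${\rm d}f_j$ gives a non-zero map $L_j\to K_{\cF}$. Its zero divisor is an effective $\bQ$-divisor
\[
D_j\equiv K_{\cF}-L_j.
\]
If $C$ is not contracted by $\bar f$, the local monodromy along $C$ fixes a curve in $\bH^r$, so it is trivial. Hence $D_j$ has an integer coefficient along every curve which is not contracted or is not invariant.

A component of an $\cF$-chain, with the singular points of $\cF$ removed, is $\bC$ or $\bC^*$. If it were not contracted, we would get a non-constant holomorphic map $\bC\to\bH^r$. So $\bar f$ factors through $Y$. We keep the notation $L_j,D_j$ for the push-forwards to $Y$. They retain the properties above, and $D_j$ is admissible.
\medskip

\noindent{\bf Step 2.} \emph{The set $J$ has positive density among the real places.}

By Theorem~\ref{thm:degree}, every curve $C$ not contracted by $\bar f$ satisfies
\begin{equation}\label{eq:avg}
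\sum_{j\in J}L_j\cdot C\ge\theta d\ge\theta|J|.
\end{equation}
Fix $i\in J$. Since $L_i$ is nef and not numerically trivial, $L_i\cdot D_i=L_i\cdot K>0$. So $D_i$ has a component $C$ which is not contracted, and its coefficient is at least $1$. For every $j\in J$,
\[
L_j\cdot C\le L_j\cdot D_i\le L_j\cdot K\le K^2\le V.
\]
Together with \eqref{eq:avg}, this gives
\begin{equation}\label{eq:density}
|J|\ge\theta d/V.
\end{equation}

\noindent{\bf Step 3.} \emph{Condition {\rm(iii)}.}

Take for the sets $Z$ those fibres of $Y\to\bar S$ which contain a curve or a singular point of $Y$. Let $C$ be a non-invariant curve contained in no $Z$, and let $k_j$ be its coefficient in $D_j$. By Lemma~\ref{lem:cost} and \eqref{eq:avg},
\[
K\cdot C+\frac1{|J|}\sum_{j\in J}k_j\,K\cdot C\ge\theta.
\]
Since $K\cdot D_j\le V$, at most $2V/\theta$ such curves have $K\cdot C<\theta/2$.
\medskip

\noindent{\bf Step 4.} \emph{Conditions {\rm(i)} and {\rm(ii)}.}

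Suppose first that $Z$ lies over a point of $S$. Its stabilizer is cyclic, say of order $e$. In disc coordinates centred at this point, a generator multiplies $z_j$ by $\exp(2\pi iu_j/e)$, where $u_j$ is a unit modulo $e$. The numbers $1+2\cos(2\pi u_j/e)$ are the images of one element of $\Bbbk$ under distinct embeddings, and this element has degree at least $\varphi(e)/2$. So each value of $u_j$ occurs at most $2d/\varphi(e)$ times. By \eqref{eq:density}, Lemma~\ref{lem:zerosum} applies to $(u_j)_{j\in J}$ with $\Lambda=\max\{1,2V/\theta\}$.

For a zero-sum tuple $(j_1,\dots,j_m)$, the product ${\rm d}f_{j_1}\cdots{\rm d}f_{j_m}$ is single-valued near $Z$. It defines there a section of $mK$ with divisor $D_{j_1}+\dots+D_{j_m}$.

Suppose next that $Z$ lies over a cusp. A small neighbourhood of an $\cF$-chain is simply connected. Hence the monodromy near a singular point in $Z$ is generated by quasi-unipotent elements fixing the cusp. These are translations, so every ${\rm d}f_j$ is single-valued near that point. In this case we take $e=1$.

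In both cases, the definition of $c_Z$ gives
\[
c_Z(D_{j_1}+\dots+D_{j_m})\le\sum_{a<b}c_Z(D_{j_a}+D_{j_b}).
\]
Indeed, once $k_\xi$ in \eqref{eq:cp} is expanded as a sum, each term involves at most two of the divisors. Average this inequality over the measure of Lemma~\ref{lem:zerosum}. We find a zero-sum tuple, of length $m_Z\le600\Lambda^4$, whose divisor $D_Z$ satisfies
\[
c_Z(D_Z)\le\frac{3m_Z^2\Lambda^4}{|J|^2}\sum_{j,j'\in J}c_Z(D_j+D_{j'}).
\]
Since $K\cdot D_Z\le m_ZK^2$, condition (i) holds. By Lemma~\ref{lem:cost},
\[
\sum_Zc_Z(D_j+D_{j'})\le c_Y(D_j+D_{j'})\le348V
\]
for all $j,j'\in J$. This proves (ii).
\end{proof}

\subsection{Cases with a bounded pluricanonical form}
Let $\mathfrak P$ be the class of foliated surfaces with $H^0(X,mK_{\cF})\ne0$ for some $1\le m\le600\cdot4^4$. It is tame by Corollary~\ref{cor:Pm}.

\begin{lemma}\label{lem:cyclic}
Let $U'\to U$ be a cyclic \'etale cover of degree $e$, and let $0\ne\alpha\in H^1(U',\bC)$ be an eigenvector for a faithful character $\chi$. If $\cF$ is integrable, assume that $\alpha$ is non-zero on the preimage of a general leaf. Then $(X,\cF)\in\mathfrak P$.
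\end{lemma}
\begin{proof}
Let $Q=H^1(U',\bQ)$ if $\cF$ is non-integrable. Otherwise, let $Q$ be its image in the cohomology of the preimage of a general leaf. As $Q$ is rational, $\chi^u$ occurs in $Q_{\bC}$ for every unit $u$ modulo $e$. By mixed Hodge theory, $Q_{\bC}$ is spanned by logarithmic $1$-forms and their conjugates. So each pair $\{u,-u\}$ contains an element $u$ for which there is a logarithmic form $\eta_u$ of character $\chi^u$ which is non-zero in $Q_{\bC}$.

If $\cF$ is integrable, no $\eta_u$ vanishes on $T_{\cF}$. If $\cF$ is non-integrable, at most one does, because the ratio of two closed forms defining a foliation is a first integral.

Suppose $\varphi(e)\ge4$. Then at least $\varphi(e)/4$ of the forms $\eta_u$ are non-zero on $T_{\cF}$. By Lemma~\ref{lem:zerosum} with $\Lambda=4$, some product of $m\le600\cdot4^4$ of them is invariant. It descends to a section of ${\rm Sym}^m\Omega^1_X(\log E)$, and gives a non-zero section of $mK_{\cF}$.

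Suppose $\varphi(e)\le2$, so that $e\le6$. Some logarithmic eigenform is non-zero on $T_{\cF}$. In the non-integrable case this holds because the quasi-Albanese map of $U'$ is non-constant and cannot contract the leaves. The $e$-th power of this form gives a non-zero section of $eK_{\cF}$.
\end{proof}

\begin{lemma}\label{lem:easy}
We have $(X,\cF)\in\mathfrak P$ in each of the following cases:
\begin{itemize}
\item[(1)] there is a morphism from $U$ to an orbifold curve with infinite fundamental group which is not constant along the leaves;
\item[(2)] $\cF$ is non-integrable and satisfies {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:structure}(2).
\end{itemize}
\end{lemma}
\begin{proof}
(1) Such an orbifold curve has a non-zero logarithmic $12$-canonical form. Its pull-back gives a non-zero section of $12K_{\cF}$.

\noindent(2) In case (a), let $\omega$ be the closed form. For $g$ in the Galois group, $g^*\omega/\omega$ is a first integral, hence a constant $\chi(g)$. Dividing by $\ker\chi$, we may assume that the cover is finite, normal and cyclic, with $\chi$ faithful. The zero and polar divisors of $\omega$ are invariant. So $\omega$ restricts to a non-zero form on every non-invariant curve, and no $g\ne1$ fixes such a curve pointwise. After enlarging $E$, the cover is therefore \'etale over $U$, and $\omega$ is regular there. The class of $\omega$ is non-zero, since a primitive would be a rational first integral. Now Lemma~\ref{lem:cyclic} applies.

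In case (b), let $\mathcal R$ be a reduced model of the Riccati foliation. It is non-integrable, so its Kodaira dimension is $0$ or $1$ \cite[Ch.~9]{Bru15}. Then $H^0(mK_{\mathcal R})\ne0$ for some $m\le42$ (cf.~\cite{Per05}, \cite[\S4]{CLP}). Such a section stays regular under blow-ups, since $\mathcal R$ is reduced. Each prime divisor of $X$ dominates a divisor on some blow-up. Hence the section pulls back to a regular section of $mK_{\cF}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main1} and \ref{thm:main2}}
Let $\mathfrak T$ be the union of $\mathfrak P$ and the class of Proposition~\ref{prop:polydisc}. It is tame. We show that it contains the classes of both theorems.

\begin{lemma}\label{lem:reduce}
Let $f:U\to S$ be a non-constant orbifold map to a polydisc quotient. If $\cF$ is integrable, assume that the monodromy is infinite on a general leaf. Then $(X,\cF)\in\mathfrak T$.
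\end{lemma}
\begin{proof}
By Lemma~\ref{lem:total}, the monodromy group is Zariski dense in ${\rm PGL}_2$. So it is defined over the field $\Bbbk_0\subset\Bbbk$ generated by its adjoint traces. Being integral, it lies in a congruence lattice over $\Bbbk_0$. Keeping one component of $f$ for each split real place of $\Bbbk_0$, we may assume $\Bbbk=\Bbbk_0$. The monodromies of distinct components are then not conjugate. By Zariski density, no component is constant.

If the image of $f$ is a curve, then Lemma~\ref{lem:easy}(1) applies. So assume that the image is a surface.

Suppose $\cF$ is integrable. The monodromy of a general leaf is an infinite normal subgroup of the monodromy group, so it is Zariski dense. Thus no $f_j$ is constant along the leaves, and Proposition~\ref{prop:polydisc} applies.

Suppose $\cF$ is non-integrable. Proposition~\ref{prop:polydisc} applies unless two components $f_i,f_j$ are constant along the leaves. In that case $f_j$ is locally a function of $f_i$. This function is not a M\"obius transformation, since the two monodromies are not conjugate. So the Schwarzian $\{f_j,f_i\}\,{\rm d}f_i^2$ is non-zero. It is single-valued, and it is meromorphic along $E$ by the local form of $f$ recalled in the proof of Proposition~\ref{prop:polydisc}. Its square root is a closed rational $1$-form defining $\cF$ on a cover of degree at most two. Then Lemma~\ref{lem:easy}(2) applies.
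\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Lemma~\ref{lem:easy}(2), we may assume that we are in case (c) of Theorem~\ref{thm:structure}(2). We then have an orbifold map $f$ from a Zariski open subset of $X$ to $S$, and a multivalued first integral of $\cF$ with values in $\bP^1$ and with the same monodromy. The map $f$ is non-constant, since $\cF$ is non-integrable.

Near a general point of a non-invariant curve, a branch of the first integral extends along the leaves to a full neighbourhood. So the local monodromy is trivial, and $f$ extends across the curve because $\bH^r$ is biholomorphic to a bounded domain. Isolated points are removable for the same reason. Thus $f$ is defined on the complement of an invariant curve, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If the image of $\rho$ is not virtually abelian, apply Theorem~\ref{thm:structure}(1), followed by Lemma~\ref{lem:easy}(1) or Lemma~\ref{lem:reduce}.

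Otherwise, the identity component of its Zariski closure is a torus or a unipotent group. In the first case, $\rho$ becomes diagonal on a cover $U'$ of degree at most two. We obtain a homomorphism $\pi_1(U')\to\bZ$ which is non-zero, and is non-zero on a general leaf if $\cF$ is integrable. Lemma~\ref{lem:cyclic} applies to one of its eigencomponents, with $e\le2$.

In the second case, $\rho$ projectively takes values in the affine group, and its linear part has finite order. On the corresponding cyclic cover, the translation part is a class $\alpha$ as in Lemma~\ref{lem:cyclic}.
\end{proof}

\end{document}
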